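# Two divisors at a time: a short proof of the Callegaro–Gaiffi minimality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Callegaro and Gaiffi proved that the supermaximal model of the braid arrangement is the blow-up of all boundary strata of $\overline M_{0,n+1}$. We prove this in a few lines by looking only at pairs of boundary divisors. The argument needs only a transitive subgroup of $S_{n+1}$, and it gives a universal property that does not involve building sets. We also give a short derivation of the cohomology basis of this model, with one index corrected, and show that an informal geometric paraphrase of the minimality theorem fails for $n\ge5$.

## 1. The theorem

Fix $n\ge 3$, and let $S_{n+1}$ permute $N=\{0,1,\dots,n\}$. A *cluster* is a set $A\subset\{1,\dots,n\}$ with $2\le |A|\le n-1$. It encodes the partition $\{A,N\setminus A\}$ of $N$. The hidden action of $S_{n+1}$ on clusters is the action on these partitions:
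$$
\sigma\cdot A=\begin{cases}\sigma(A)&\text{if }0\notin\sigma(A),\\ N\setminus\sigma(A)&\text{if }0\in\sigma(A).\end{cases}
$$

A *face* is a nonempty set of clusters, any two of which are nested or disjoint. An *edge* is a face with two elements. Let $\Delta$ be the set of faces, on which $S_{n+1}$ acts. Let $\mathcal T\subset\Delta$ consist of the faces whose clusters are pairwise disjoint.

A subset $\mathcal K\subset\Delta$ is *building* if it contains all one-element faces and satisfies
$$
S,S'\in\mathcal K,\quad S\cap S'\neq\emptyset,\quad S\cup S'\in\Delta\quad\Longrightarrow\quad S\cup S'\in\mathcal K. \tag{B}
$$

**Theorem 1.** *Let $G\le S_{n+1}$ be transitive on $N$. The only $G$-stable building set containing $\mathcal T$ is $\Delta$.*

For $G=S_{n+1}$ this is the main theorem of Callegaro and Gaiffi [CG, Theorem 6.1]. To recover their notation, adjoin the whole space $V$ to every face and allow the empty face, which plays no role. Then $\Delta$ becomes $\mathcal B(n-1)$, and $\mathcal T$ becomes $\varphi(F^1(\mathcal N'(\mathcal C_{A_{n-1}})))$, the set of irreducible decompositions of flats. Building sets and the action are those of [CG, §§3–4]. All references to [CG] are to the arXiv text.

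### Previous work

The only earlier proof I know is the one in [CG]. It assigns a levelled tree to each face and inducts on its depth. Depth two is treated in four successive stages. Greater depths are handled by deleting levels in two different ways and taking a union.

Both ingredients used below occur in that depth-two analysis: a nested pair is a translate of a disjoint pair, and overlapping faces can be united.

### What is new

The simplification is that **the edges already suffice**, so the trees, the levels, the induction on depth and the remaining cases can all be dropped. Section 2 is the complete proof, and it uses no outside result.

There are two strengthenings. Any transitive group can replace $S_{n+1}$, and this condition is sharp for $n\ge4$. Also, the geometric form of the theorem [CG, Theorem 7.1], reproved here as Theorem 2, extends to a universal property among arbitrary varieties (Theorem 3).

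Sections 4 and 5 are complements and are not used in these proofs.

## 2. The proof

**Lemma.** *Every edge has a $G$-translate in $\mathcal T$.*

*Proof.* An edge outside $\mathcal T$ has the form $\{A,B\}$ with $A\subsetneq B$. Choose $\sigma\in G$ sending some element of $B\setminus A$ to $0$. Then $\sigma\cdot A=\sigma(A)$ and $\sigma\cdot B=N\setminus\sigma(B)$ are disjoint. ∎

*Proof of Theorem 1.* Clearly $\Delta$ is building and $G$-stable. Let $\mathcal K\supset\mathcal T$ be building and $G$-stable. By the Lemma it contains every edge. A face with $r\ge2$ elements is a union of edges through one of them:
$$
\{A_1,\dots,A_r\}=\{A_1,A_2\}\cup\{A_1,A_3\}\cup\dots\cup\{A_1,A_r\}. \tag{$*$}
$$
Every partial union is a face containing $A_1$, so the whole union lies in $\mathcal K$ by (B). ∎

**Remark (sharpness).** Suppose that $n\ge4$ and that some $j$ is not in the $G$-orbit of $0$. Take a two-element cluster $A$ not containing $j$, and put $e=\{A,A\cup\{j\}\}$. The two clusters of $\sigma\cdot e$ are nested unless $\sigma(j)=0$, so the orbit $Ge$ misses $\mathcal T$.

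An edge is never the union of two overlapping proper subsets. Hence $\Delta\setminus Ge$ is a smaller $G$-stable building set containing $\mathcal T$.

## 3. The geometric form

Work over $\mathbb R$ or $\mathbb C$. The minimal projective wonderful model of type $A_{n-1}$ is $X=\overline M_{0,n+1}$, with open part $M=M_{0,n+1}$. We use the standard description of its boundary [DP, K]:

- $X\setminus M$ is a simple normal crossings divisor, with one component $D_A$ for each cluster $A$.
- For a nonempty set $S$ of clusters, $D_S=\bigcap_{A\in S}D_A$ is nonempty exactly when $S\in\Delta$. It is then irreducible of codimension $|S|$.
- Permuting the marked points gives $\sigma(D_A)=D_{\sigma\cdot A}$.

For a building set $\mathcal K$, the model $Y_{\mathcal K}\to X$ is the closure of $M$ in $\prod_{S\in\mathcal K}\mathrm{Bl}_{D_S}X$ [L1]. Put $Y=Y_\Delta$.

The geometric building condition of [L1] says here that the maximal members of $\mathcal K$ inside any face partition that face. This agrees with our definition. Indeed, the one-element faces ensure that the maximal members cover, and (B) makes them disjoint. Conversely, overlapping members $S,S'$ lie in one block of the partition of the face $S\cup S'$, and that block must be $S\cup S'$.

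By [CG, Definition 7.1], the *supermaximal model* is the smallest $Y_{\mathcal K}$, with $\mathcal K\supset\mathcal T$ building, to which the $S_{n+1}$-action extends.

**Theorem 2.** *The $S_{n+1}$-action extends to $Y$. If $\mathcal K\supset\mathcal T$ is building and the action of a transitive subgroup $G$ extends to $Y_{\mathcal K}$, then $\mathcal K=\Delta$. In particular, $Y$ is the supermaximal model.*

*Proof.* The group $S_{n+1}$ acts on the product defining $Y$, permuting its factors. It preserves $M$, and hence $Y$.

Now let $e$ be an edge, and let $x\in D_e$ lie on no third boundary divisor. Near $x$, every $\mathrm{Bl}_{D_S}X\to X$ with $S\ne e$ is an isomorphism. So the fibre of $Y_{\mathcal K}$ over $x$ is $\mathbb P^1$ if $e\in\mathcal K$, and a point otherwise.

Each $\sigma\in G$ identifies the fibres over $x$ and $\sigma x$, so the set of edges in $\mathcal K$ is $G$-stable. The Lemma and $(*)$ give $\mathcal K=\Delta$. ∎

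The Lemma also gives minimality outside the family of models $Y_{\mathcal K}$.

**Theorem 3.** *Let $G$ be transitive, let $Z$ be an integral variety with a $G$-action, and let $f:Z\to X$ be a dominant equivariant morphism. Suppose that the ideal of $D_A\cap D_B$ generates an invertible ideal on $Z$ whenever $A\cap B=\emptyset$. Then $f$ factors uniquely through $Y$.*

Since $Y$ satisfies these hypotheses, it is the smallest such variety.

*Proof.* By the Lemma and equivariance, the ideal of $D_e$ becomes invertible on $Z$ for every edge $e$.

Let $S\in\Delta$ and $z\in f^{-1}(D_S)$. For $A\in S$, let $u_A\in\mathcal O_{Z,z}$ be the pullback of a local equation of $D_A$. It is nonzero because $f$ is dominant. Each ideal $(u_A,u_B)$ is principal, so by Nakayama's lemma it is generated by $u_A$ or by $u_B$. Thus any two of the $u_A$ are comparable under divisibility, and one of them divides all the others.

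The ideal of every $D_S$ therefore becomes invertible on $Z$. By the universal property of blowing up, $f$ lifts uniquely to every $\mathrm{Bl}_{D_S}X$. The product of these lifts sends the dense set $f^{-1}(M)$ into $M$, so it sends $Z$ into $Y$. ∎

This argument is the algebraic form of the classical fact that barycentric subdivision amounts to ordering the coordinates; compare [MPS, §5.3].

## 4. Complement: the cohomology basis

The companion result [CG, Theorem 7.2] describes $H^*(Y,\mathbb Z)$. Its proof is a double induction, on dimension and along a sequence of blow-ups. Li had earlier obtained a decomposition of the Chow groups and motives of all wonderful compactifications, also by following the blow-ups [L2, Theorem 3.1]. We avoid the inductions by checking the statement on fibres.

In this section $X$ is any smooth complex projective variety with a simple normal crossings divisor $\bigcup D_a$ whose nonempty intersections $D_S$ are connected. Put $D_\emptyset=X$, and define $\Delta$ and $\pi:Y\to X$ from the strata as above. For $S\in\Delta$, let $E_S\subset\pi^{-1}(D_S)$ be the corresponding boundary divisor of $Y$ [L1, Theorem 1.2], and let $c_S$ be its class. All cohomology is integral.

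Call a monomial $m=c_{S_1}^{\delta_1}\cdots c_{S_k}^{\delta_k}$ *admissible* if
$$
\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_k,\qquad 1\le\delta_i\le |S_i|-|S_{i-1}|-1 .
$$
Write $S(m)=S_k$ and $d(m)=2\sum\delta_i$. We allow $k=0$, for which $m=1$ and $S(m)=\emptyset$.

We use the basis theorem of Yuzvinsky and Gaiffi [Y, G], on which [CG] also relies, in the case of coordinate hyperplanes:

> For a finite set $R$, let $W_R$ be the closure of $(\mathbb C^*)^R$ in $\mathbb C^R\times\prod_{\emptyset\ne S\subset R}\mathbb P(\mathbb C^S)$. The admissible monomials in its boundary classes $c_S$, for $\emptyset\neq S\subset R$, form a basis of $H^*(W_R)$.

**Theorem 4.** *For each $S\in\Delta\cup\{\emptyset\}$, suppose given a family $\mathcal E_S$ of classes in $H^*(X)$ that restricts to a basis of $H^*(D_S)$. Then the classes*
$$
\pi^*(\eta)\,m,\qquad m\text{ admissible},\quad \eta\in\mathcal E_{S(m)},
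$$
*form a basis of $H^*(Y)$.*

When $X$ is a De Concini–Procesi model of any complex subspace arrangement, the Yuzvinsky monomials of the strata are such families [Y, G].

*Proof.* Each admissible $m$ lifts to a class with supports in $\pi^{-1}(D_{S(m)})$, because its factor $c_{S(m)}$ does. (For $m=1$ there is nothing to lift.) By adjunction, such a lift is a morphism $\mathbb Z_{D_{S(m)}}[-d(m)]\to R\pi_*\mathbb Z_Y$ in the derived category of sheaves on $X$. Its composite with the restriction $\mathbb Z_X[-d(m)]\to\mathbb Z_{D_{S(m)}}[-d(m)]$ is the class $m$. Sum these morphisms to obtain
$$
\Phi:\ \bigoplus_m\mathbb Z_{D_{S(m)}}[-d(m)]\longrightarrow R\pi_*\mathbb Z_Y .
$$

Let $x\in X$ and $R=\{a:x\in D_a\}$. The stalk of the source at $x$ has one generator for each $m$ with $S(m)\subset R$. By proper base change, $\Phi$ sends this generator to the restriction of $m$ in $H^*(\pi^{-1}(x))$.

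In normal crossings coordinates at $x$, the map $\pi$ is the product of $W_R\to\mathbb C^R$ with an identity map, and the boundary divisors correspond. So $\pi^{-1}(x)$ is the fibre of $W_R$ over $0$, onto which $W_R$ deformation retracts by scaling. The quoted basis theorem now says that $\Phi$ is an isomorphism on the stalk at $x$.

Hence $\Phi$ is an isomorphism. On global cohomology it sends $\eta|_{D_{S(m)}}$, in the summand indexed by $m$, to $\pi^*(\eta)\,m$. ∎

**The corrected index.** In [CG, Theorem 7.2], $\eta$ ranges over a basis for $D_{S_1}$. It must range over a basis for $D_{S_k}$, as it does above and in Li's decomposition.

To see that the change is needed, take $X=\overline M_{0,7}$, of dimension $4$, and faces $S_1\subset S_2$ of sizes $2$ and $4$. Let $\eta$ restrict to the top class of the surface $D_{S_1}$. The uncorrected list contains both $\pi^*(\eta)c_{S_1}c_{S_2}$ and the pullback of the top class of $X$. Both lie in $H^8(Y)\cong\mathbb Z$, so that list is not a basis.

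## 5. Complement: the condition $\mathcal K\supset\mathcal T$

The numbered minimality theorems of [CG] use the condition $\mathcal K\supset\mathcal T$, and we have proved them in full. The abstract and surrounding discussion of [CG] paraphrase this condition as the existence of a birational projection from $Y_{\mathcal K}$ onto the maximal De Concini–Procesi model $Y_{\max}$. We do not claim that paraphrase, because it is false in general. Return to the setting of Section 3.

**Proposition 5.** *For $n\ge5$, the identity of $M$ does not extend to a morphism $Y_{\mathcal K}\to Y_{\max}$ for any building set $\mathcal K\subset\Delta$.*

*Proof.* Since $Y$ maps to every $Y_{\mathcal K}$, it suffices to treat $Y$. Normalize the marked points as
$$
z_0=\infty,\qquad (z_1,\dots,z_5)=(0,\ a,\ 1,\ 1+bc,\ 1+b).
$$
Then $a,b,c,z_6,\dots,z_n$ are standard local coordinates on $X$ near the point where $a=b=c=0$ and $z_i=i$ for $i\ge6$. The boundary divisors through this point are $D_{\{1,2\}}$, $D_{\{3,4,5\}}$ and $D_{\{3,4\}}$, with equations $a$, $b$ and $c$ respectively.

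For $\lambda\neq0$, consider the arc $(a,b,c)=(\lambda t^3,t^2,t)$, with the other coordinates fixed. The three orders of vanishing are distinct. So as $t\to0$, the limits of $[a:b]$, $[a:c]$, $[b:c]$ and $[a:b:c]$ do not depend on $\lambda$. All these arcs therefore have the same limit in $Y$.

By the definition of $Y_{\max}$, the flat $\{z_1=z_2,\ z_3=z_4\}$ gives a morphism $Y_{\max}\to\mathbb P^1$ extending $[z_2-z_1:z_4-z_3]$. Along the arc its value is $[a:bc]=[\lambda:1]$. So the limits in $Y_{\max}$ are distinct for distinct $\lambda$, and no extension exists. ∎

The correct geometric meaning of $\mathcal K\supset\mathcal T$ for minimality is the one used in Theorem 3: the strata indexed by $\mathcal T$ pull back to Cartier divisors.
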